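# A short proof of the Jackson–Volkov theorems on adjacency semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Volkov proved that a graph lies in the universal Horn class generated by a class $K$ exactly when its adjacency semigroup lies in the variety generated by the adjacency semigroups of $K$. For reflexive graphs they refined this to a lattice isomorphism. We give short, elementary proofs of both theorems in full. The first rests on a single word of linear length that encodes the premise of a Horn sentence. The second rests on five identities and an explicit formula for the subdirect decomposition of their models.

## 1. Introduction

### Definitions

A *graph* is a set with a binary relation $\sim$. It may be infinite or empty. A *unary semigroup* is a semigroup with a unary operation $'$. The *adjacency semigroup* $A(G)$ of a graph $G$ with vertex set $V$ is the unary semigroup $(V\times V)\cup\{0\}$ in which $0$ is a zero, $0'=0$, and

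$$
(a,b)'=(b,a),\qquad
(a,b)(c,d)=\begin{cases}(a,d)&\text{if } b\sim c,\\ 0&\text{otherwise.}\end{cases}
$$

A *universal Horn (uH) sentence* is a universally quantified implication $\Phi\to C$. Its premise $\Phi$ is a finite, possibly empty, conjunction of atoms $a\sim b$ and $a=b$. Its conclusion $C$ is an atom or $\bot$ (false). As in [4], the empty graph satisfies every uH sentence. A *uH class* is a class defined by uH sentences.

We use only two outside results, both from the textbook [1, Chapters II and V].

- (Mal'cev) The uH class $\operatorname{uH}(K)=\mathbb{ISP^+P}_{\rm u}(K)$ generated by $K$ consists of the models of the uH sentences true in $K$.
- (Birkhoff) The variety $\operatorname{var}(M)=\mathbb{HSP}(M)$ generated by $M$ consists of the models of the identities true in $M$.

### The theorems

Theorems A and B are the two main results of Jackson and Volkov [4].

**Theorem A.** *Let $K$ be a nonempty class of graphs and let $G$ be a graph. Then $G\in\operatorname{uH}(K)$ if and only if $A(G)\in\operatorname{var}A(K)$.*

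Call a graph *full* if $a\sim b$ for all vertices $a,b$. A *square band* is an algebra isomorphic to $A(G)\setminus\{0\}$ for a nonempty full graph $G$. Let $\mathcal{SB}$ be the class of square bands, and let $\mathcal A_{\rm ref}$ be the variety generated by the adjacency semigroups of reflexive graphs.

Let $L^+$ be the lattice of uH classes of reflexive graphs with one new element $\mathsf S$ inserted. The only element below $\mathsf S$ is $\{\varnothing\}$. The elements above $\mathsf S$ are the classes that contain all full graphs. A uH class or variety is *finitely generated* if it is generated by finitely many finite structures.

**Theorem B.** *The map $\iota$ given by $\iota(K)=\operatorname{var}A(K)$ and $\iota(\mathsf S)=\mathcal{SB}$ is an isomorphism from $L^+$ onto the lattice of subvarieties of $\mathcal A_{\rm ref}$. The variety $\mathcal{SB}$ is finitely axiomatized and finitely generated. The variety $\iota(K)$ is finitely axiomatized, respectively finitely generated, if and only if $K$ is.*

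### The previous proofs and what is new

The only proofs I know are those in [4]. The comparisons below refer to its arXiv version.

For the hard direction of Theorem A, [4] encodes a premise with $n$ atoms by a word that runs through all $n^2$ pairs of atoms, with a linking variable for each pair. Sentences with conclusion $\bot$ are first reduced to other sentences. The proof then needs three identity schemes for conclusions $a=b$ and nine for conclusions $a\sim b$, according to where $a$ and $b$ occur in the premise. The other direction uses ultraproducts and a Rees quotient.

For Theorem B, [4] develops a normal form for terms and derives eight auxiliary identities from a system of ten. It then adapts a congruence argument of Hall, Kublanovskii, Margolis, Sapir and Trotter [3], using syntactic congruences and the Rees–Sushkevich theorem.

The simplifications here are as follows.

1. **One word replaces the case analysis** (Lemma 1). We fix an edge $p\sim q$ and represent a vertex $a$ by $(a,p)$ rather than $(a,a)$. Every successful edge test then has the same idempotent value $(q,p)$, so the tests can simply be multiplied. No linking variables are needed, and it does not matter where the variables of the conclusion occur.
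2. **An explicit formula replaces the normal form and the congruences** (Proposition 3). No structure theory of semigroups is used. As a by-product, $\mathcal A_{\rm ref}$ has a basis of five identities.

Several ingredients are borrowed. Testing an edge by idempotency and the identities for empty premises come from [4]. Lemma 2 is the "graph of a word" of [4], read as a formula, and the treatment of square bands in Section 4 also follows that paper. Identities (4) and (5) come from Trahtman's basis for the semigroup $A_2$ [6]. Mapping a regular semigroup onto its principal factors goes back to Lallement [5]. Everything we need from these sources is proved below.

## 2. Proof of Theorem A

Say that an identity and a set of uH sentences *correspond* if, for every graph $G$, the identity holds in $A(G)$ exactly when the sentences hold in $G$. Both hold when $G$ is empty, so in the next two proofs $G$ is nonempty.

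**Lemma 1.** *Every uH sentence corresponds to an identity.*

*Proof.* Remove the equalities from the premise by identifying variables. If the premise is now empty, the sentence is one of the following five, and the correspondence is immediate from the definition of $A(G)$.

| sentence | $a=a$ | $a=b$ | $a\sim a$ | $a\sim b$ | $\bot$ |
|---|---|---|---|---|---|
| identity | $x\approx x$ | $x'\approx x$ | $xx'x\approx x$ | $x^2\approx x$ | $x\approx y$ |

Otherwise the sentence is $\Phi\to C$, where $\Phi$ is $a_1\sim b_1\wedge\dots\wedge a_n\sim b_n$ with $n\ge1$. Let $C$ be $a\sim b$, $a=b$ or $\bot$; in the last case let $a,b$ be any variables. None of these variables need be distinct.

Take a semigroup variable $x_c$ for each graph variable $c$, and one more variable $t$. Put

$$
y_c=(x_ct)',\qquad
u=x_b\,(y_{a_1}x_{b_1})(y_{a_2}x_{b_2})\cdots(y_{a_n}x_{b_n})\,y_a .
$$

**Claim.** *The nonzero values of $u$ in $A(G)$ are exactly the pairs $(\theta b,\theta a)$, where $\theta$ is an assignment in $G$ that satisfies $\Phi$.*

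Suppose that $u$ takes a nonzero value. Then so does each of its subterms. Let $\theta c$ be the first entry of $x_c$, which is also the second entry of $y_c$. Since $y_{a_k}x_{b_k}\neq0$, we have $\theta a_k\sim\theta b_k$ for each $k$. So $\theta$ satisfies $\Phi$, and $u=(\theta b,\theta a)$.

Conversely, let $\theta$ satisfy $\Phi$. Since $n\ge 1$, the graph $G$ has an edge $p\sim q$. Set $x_c=(\theta c,p)$ and $t=(q,q)$. Then $y_c=(q,\theta c)$, and each factor $y_{a_k}x_{b_k}$ equals $(q,p)$. Hence

$$u=(\theta b,p)\,(q,p)^n\,(q,\theta a)=(\theta b,\theta a).$$

This proves the claim.

The pair $(\theta b,\theta a)$ is idempotent exactly when $\theta a\sim\theta b$, and it is fixed by $'$ exactly when $\theta a=\theta b$. The element $0$ has both properties. Also, for a new variable $z$, the identity $uz\approx u$ holds exactly when $u$ is always $0$. So the claim gives the following correspondences.

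| sentence | $\Phi\to a\sim b$ | $\Phi\to a=b$ | $\Phi\to\bot$ |
|---|---|---|---|
| identity | $u^2\approx u$ | $u'\approx u$ | $uz\approx u$ |

∎

**Lemma 2.** *Every identity corresponds to a finite set of uH sentences.*

*Proof.* Give each semigroup variable $x$ two graph variables $x^-,x^+$, and let $\Phi_x$ be the empty conjunction. Extend this notation to all terms by

$$
\begin{aligned}
(s')^-&=s^+, & (s')^+&=s^-, & \Phi_{s'}&=\Phi_s,\\
(st)^-&=s^-, & (st)^+&=t^+, & \Phi_{st}&=\Phi_s\wedge\Phi_t\wedge (s^+\sim t^-).
\end{aligned}
$$

A term $s$ has value $0$ if one of its variables does. If instead each of its variables $x$ has a nonzero value $(x^-,x^+)$, then by induction $s$ has value $(s^-,s^+)$ when $\Phi_s$ holds, and $0$ otherwise.

Thus, if $s$ and $t$ have the same variables, $s\approx t$ corresponds to

$$\Phi_t\to\Phi_s,\qquad \Phi_s\to(\Phi_t\wedge s^-=t^-\wedge s^+=t^+).$$

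These split into finitely many uH sentences.

If some variable occurs on one side only, setting it to $0$ shows that $s\approx t$ holds exactly when both sides are always $0$. The identity then corresponds to $\Phi_s\to\bot$ and $\Phi_t\to\bot$. ∎

*Proof of Theorem A.* If $G\notin\operatorname{uH}(K)$, some uH sentence holds in $K$ and fails in $G$. By Lemma 1, some identity holds in $A(K)$ and fails in $A(G)$. So $A(G)\notin\operatorname{var}A(K)$.

If $A(G)\notin\operatorname{var}A(K)$, some identity holds in $A(K)$ and fails in $A(G)$. By Lemma 2, some uH sentence holds in $K$ and fails in $G$. So $G\notin\operatorname{uH}(K)$. ∎

## 3. Five identities

Consider the following identities of unary semigroups.

$$x''\approx x \tag{1}$$

$$xx'x\approx x \tag{2}$$

$$(xy)'\approx y'y\,(xy)'\,xx' \tag{3}$$

$$xyxyx\approx xyx \tag{4}$$

$$xyxzx\approx xzxyx \tag{5}$$

They hold in $A(G)$ whenever $G$ is reflexive. For (2) and (3), note that $x=(a,b)$ gives $xx'=(a,a)$ and $x'x=(b,b)$. For (4) and (5), note that $xyx$ is always $x$ or $0$.

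Let $S$ satisfy (1)–(5). Say that $x$ *divides* $z$ if $z\in SxS$. This relation is transitive. Since $x=xx'\cdot x\cdot x'x$, it is reflexive, and each factor of a product divides that product. By (1) and (2), the elements $x,x',xx',x'x$ divide one another, and the last two are idempotent. The classes of mutual divisibility are called *$\mathcal J$-classes*, as usual [2].

**Proposition 3.** *Let $S$ satisfy (1)–(5). For each $\mathcal J$-class $J$ there are a nonempty reflexive graph $G_J$, whose vertices lie in $J$, and a homomorphism $h_J\colon S\to A(G_J)$ such that:*

(i) *$h_J$ maps $J$ bijectively onto $A(G_J)\setminus\{0\}$;*

(ii) *$h_J(x)\ne0$ if and only if $x$ divides the elements of $J$.*

*Together, the maps $h_J$ embed $S$ in $\prod_J A(G_J)$.*

*Proof.* Fix $J$. Let $J^0=J\cup\{0\}$, where $0$ is a new zero with $0'=0$. On $J$ keep the operation $'$, and put $u*v=uv$ if $uv\in J$ and $u*v=0$ otherwise. We map $S$ to $J^0$ and then identify $J^0$ with an adjacency semigroup.

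**Step 1. For each $x\in S$, the set $J\cap xSx$ has at most one element.**

By (4) and (5), a product $xc_1xc_2x\cdots xc_mx$ depends only on $x$ and the set $\{c_1,\dots,c_m\}$. Let $u=xax$ and $v=xbx$ lie in $J$, and write $u=svt$. Then

$$u=uu'\cdot svt\cdot u'u=x\,a\,x\,(u's)\,x\,b\,x\,(tu')\,x\,a\,x .$$

Here $b$ already occurs among the $c_i$, so $u=xb\cdot u=xbxax$. Symmetrically $v=xaxbx$, and $u=v$ by (5).

Since $v\in vSv$, we have in particular

$$u,v\in J\ \text{ and }\ u\in vSv\quad\Longrightarrow\quad u=v. \tag{6}$$

**Step 2. A homomorphism $r\colon S\to J^0$ that fixes $J$ pointwise.**

Let $r(x)$ be the element of $J\cap xSx$ if there is one, and $0$ otherwise. Then $r$ fixes $J$ pointwise. Choose $z\in J$. If $x$ does not divide $z$, then $r(x)=0$. On the other hand,

$$z=sxt\quad\Longrightarrow\quad r(x)=x\,tz's\,x. \tag{7}$$

Indeed, $xtz'sx$ has $z'$ as a factor and satisfies $s(xtz'sx)t=zz'z=z$, so it lies in $J$.

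To see that $r$ preserves products, first suppose that $z=sxyt$, and put $c=tz's$. By (7),

$$r(x)=xycx,\qquad r(y)=ycxy,\qquad r(xy)=xycxy.$$

So $r(x)r(y)=(xy)c(xy)c(xy)=r(xy)$ by (4). If instead $xy$ does not divide $z$, then no element of $xSx\cdot ySy$ lies in $J$, and so $r(x)*r(y)=0=r(xy)$.

To see that $r$ preserves $'$, note that $r(x)=0$ exactly when $r(x')=0$. Otherwise let $u=r(x)=xax$. Applying (3) to $xa\cdot x$ and to $x\cdot ax$ gives $u'\in x'S\cap Sx'$. Hence $u'=u'uu'\in J\cap x'Sx'$, that is, $u'=r(x')$.

**Step 3. An isomorphism $\kappa\colon J^0\to A(G_J)$.**

Let $G_J$ have vertex set $\{uu':u\in J\}=\{u'u:u\in J\}$, with $e\sim f$ if $ef\in J$. The vertices are idempotents of $J$, so $G_J$ is reflexive. Put

$$\kappa(0)=0,\qquad \kappa(u)=(uu',u'u).$$

By (1), $\kappa$ preserves $'$.

Let $u\in J$ and $y\in S$. By (2) and (3), we have $(uy)(uy)'\in uu'Suu'$ and $(yu)'(yu)\in u'uSu'u$. So (6) gives

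$$(uy)(uy)'=uu'\ \text{ if } uy\in J,\qquad (yu)'(yu)=u'u\ \text{ if } yu\in J. \tag{8}$$

*Products.* Let $u,v\in J$. The elements $uv=u(u'u\,vv')v$ and $u'u\,vv'$ divide each other. So $uv\in J$ exactly when $u'u\sim vv'$. In that case $\kappa(uv)=(uu',v'v)$ by (8). Thus $\kappa(u*v)=\kappa(u)\kappa(v)$.

*Injectivity.* If $u,v\in J$ and $\kappa(u)=\kappa(v)$, then $u=uu'\cdot u\cdot u'u=vv'uv'v$. So $u=v$ by (6).

*Surjectivity.* Take vertices $aa'$ and $b'b$ with $a,b\in J$. Write $a=sbt$ and put $u=aa'sb$. Then $ut=a$, so $u\in J$. By (8), $\kappa(u)=(aa',b'b)$.

**Conclusion.** The homomorphism $h_J=\kappa\circ r$ satisfies (i) and (ii). If $h_J(x)=h_J(y)$ for all $J$, then $x$ and $y$ divide each other by (ii), and so $x=y$ by (i). ∎

In particular, **(1)–(5) form a basis for $\mathcal A_{\rm ref}$.**

## 4. Proof of Theorem B

For a variety $\mathcal V\subseteq\mathcal A_{\rm ref}$, put

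$$\Gamma(\mathcal V)=\{G: A(G)\in\mathcal V\}.$$

This is a uH class by Lemma 2, and its members are reflexive by (2). From now on, $K$ denotes a uH class of reflexive graphs. Theorem A says that $\Gamma(\iota(K))=K$.

Let $T=\{0,1\}$ be the adjacency semigroup of a single looped vertex. It embeds in $A(G)$ for every nonempty reflexive graph $G$. So $T\in\iota(K)$ unless $K=\{\varnothing\}$, in which case $\iota(K)$ is the trivial variety.

**Lemma 4.** *Let $\mathcal V\subseteq\mathcal A_{\rm ref}$ be a variety.*

(a) *If $T\in\mathcal V$, then $A(G_J)\in\mathcal V$ for every $\mathcal J$-class $J$ of every $S\in\mathcal V$. Consequently $\mathcal V=\iota(\Gamma(\mathcal V))$.*

(b) *If $T\notin\mathcal V$, then every $S\in\mathcal V$ is a square band.*

*Proof.* (a) The map $(x,1)\mapsto h_J(x)$, $(x,0)\mapsto0$ is a homomorphism from $S\times T$ onto $A(G_J)$. The last assertion follows because $S$ embeds in $\prod_JA(G_J)$.

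(b) Each $A(G_J)$ contains a copy of $T$, so no $h_J$ is onto. By (i), no $h_J$ takes the value $0$. By (ii), $S$ is then a single class $J$, and $S\cong A(G_J)\setminus\{0\}$ by (i). This set is closed under multiplication, so $G_J$ is full. ∎

**Square bands.** Square bands satisfy $xyx\approx x$, and $T$ does not. By Lemma 4(b), $\mathcal{SB}$ is therefore the variety defined by (1)–(5) and $xyx\approx x$.

Every nontrivial square band contains the square band on two vertices. Every square band embeds in a power of that one, since its $X$-th power is the square band on $2^X$ vertices. So $\mathcal{SB}$ is finitely generated, and its only proper subvariety is the trivial one.

**The lattice isomorphism.** By Lemma 4 and the preceding paragraph, $\iota$ is onto. It preserves and reflects the order, for three reasons.

- We have $\iota(K_1)\subseteq\iota(K_2)$ exactly when $K_1\subseteq K_2$, because $\Gamma(\iota(K))=K$.
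- We have $\iota(K)\subseteq\mathcal{SB}$ exactly when $K=\{\varnothing\}$, because $T\notin\mathcal{SB}$.
- We have $\mathcal{SB}\subseteq\iota(K)$ exactly when $K$ contains all full graphs. The "if" part is clear. Conversely, if $\mathcal{SB}\subseteq\iota(K)$, then $\iota(K)$ is nontrivial and so contains $T$. For a nonempty full graph $G$, the square band $A(G)\setminus\{0\}$ is a single class $J$ with $G_J\cong G$. Lemma 4(a) gives $G\in\Gamma(\iota(K))=K$.

Thus $\iota$ is an order isomorphism, and hence a lattice isomorphism.

The two remaining assertions are obvious for $K=\{\varnothing\}$. So assume that $K\neq\{\varnothing\}$.

**Finite axiomatizability.** If $\iota(K)$ has a finite basis, Lemma 2 turns that basis into finitely many uH sentences defining $\Gamma(\iota(K))=K$.

Conversely, suppose that finitely many uH sentences define $K$. Let $\mathcal V$ be defined by (1)–(5) and the identities that correspond to these sentences under Lemma 1. Then $\Gamma(\mathcal V)=K$. In particular $T\in\mathcal V$, and so $\mathcal V=\iota(K)$ by Lemma 4(a).

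**Finite generation.** If finite graphs $G_1,\dots,G_m$ generate $K$, then $A(G_1),\dots,A(G_m)$ generate $\iota(K)$ by Theorem A.

Conversely, suppose that finitely many finite algebras generate $\iota(K)$, and let $S$ be their direct product. Then $S$ has finitely many graphs $G_J$, all of them finite. By Lemma 4(a) and Proposition 3, the algebras $A(G_J)$ generate $\iota(K)$. By Theorem A, the graphs $G_J$ generate $\Gamma(\iota(K))=K$. ∎
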